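\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,physics}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Detectors in superposition of locations outside a black hole:\\ the final state for arbitrary interaction times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hawking radiation can excite a detector held in a superposition of locations without fully decohering it. This is known at leading order in the coupling $\varepsilon$, which restricts the interaction time to $T\ll\varepsilon^{-2}$. We remove this restriction for a small multilevel detector outside a Schwarzschild black hole, in the Hartle-Hawking and Unruh states. We prove that explicit rate equations give the final state with error $O(\varepsilon^2)$, uniformly in $T$ and in the shape of the switching. The power of $\varepsilon$ is optimal. For the coherences between locations the error is $O(\varepsilon^2\ee^{-c\varepsilon^2T})$, so at fixed small coupling the exact coherences vanish exponentially. We solve the equations for two levels and two locations of equal radius. A separate WKB calculation explains the peak of coherence found numerically at antipodal locations. It comes from Einstein rings in the Hartle-Hawking state, and from diffraction at the photon sphere in the Unruh state.
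\end{abstract}

\maketitle

\section{Introduction}

A black hole radiates at a temperature fixed by its surface gravity \cite{Hawking}. The prediction is given an operational meaning by coupling the field to a small quantum system, the Unruh-DeWitt detector \cite{Unruh,DeWitt}. For a detector on a single static trajectory in Schwarzschild spacetime, the excitation rate has been computed in detail \cite{HLO}, and its relaxation has been studied with Markovian master equations \cite{YuZhang,KB}.

The trajectory may itself be in a quantum superposition \cite{Barbado,Foo}. Paczos and Barbado \cite{PB} obtained the final state of a detector on superposed static trajectories outside a Schwarzschild black hole. They showed that coherences survive its excitation and evaluated them numerically. They also found a peak at antipodal locations, which they left unexplained. Later work treats de Sitter spacetime \cite{Niermann} and superposed black holes and shells \cite{Walleghem,doValle}, again at leading order in the coupling $\varepsilon$. At that order the coherences of \cite{PB} grow linearly with the interaction time $T$, so the formula fails once excitation becomes likely. Related questions have been treated beyond leading order: decoherence by zero-energy quanta nonperturbatively \cite{Batista}, and center-of-mass decoherence in flat spacetime in the Born-Markov approximation \cite{Jakubec}.

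The general weak-coupling theorems known to us do not settle the problem. Davies' theorem \cite{Davies} concerns bounded $\varepsilon^2T$. Merkli's bounds hold for all times, with error $O(\varepsilon^2)$ for exponentially decaying field correlations \cite{Merkli1} and $O(\varepsilon^{1/4})$ for $t^{-4}$ decay \cite{Merkli2}. They assume a constant coupling and a thermal field. Recent time-uniform estimates \cite{Ikeuchi,Pei} rely on a finite correlation time, defined through the first moment of the correlation function. In our problem the coupling is switched, the Unruh state is not thermal, and Price's law gives only $t^{-2}$ decay. Moreover, an error that is merely uniform in time cannot decide whether some coherence survives forever.

In this work we determine the final state for every $T$, with an error of optimal order that decays exponentially for the coherences between trajectories. The proof borrows two ideas. One is the use of Wick's theorem and unitarity to bound memory effects, as done by Nathan and Rudner \cite{NR}. The other is the division of time into blocks of length $\varepsilon^{-2}$, as done by De Roeck and Kupiainen \cite{DRK}. We derive the required properties of the field from Price's law and from unique continuation. We also give high-frequency formulae for the antipodal peak. These are WKB asymptotics without rigorous remainder bounds, and the theorem does not depend on them.

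Section~\ref{sec:problem} defines the model and Sec.~\ref{sec:results} states the theorem. Section~\ref{sec:interp} discusses its consequences in the two states, and Sec.~\ref{sec:concl} concludes. The proofs are in Appendices~\ref{app:field} and~\ref{app:proof}, and the WKB calculation is in Appendix~\ref{app:wkb}.

\section{Statement of the problem}\label{sec:problem}

We set $\hbar=c=G=k_{\rm B}=1$. Outside a Schwarzschild black hole of mass $M$, a real massless scalar field has the expansion
\begin{equation}
\hat\phi=\sum_{A={\rm up,in}}\sum_{\ell\mu}\int_0^\infty\frac{\dd\omega}{\sqrt{4\pi\omega}}
\left(\ee^{-\ii\omega t}\Phi^A_{\omega\ell}(r)Y_{\ell\mu}\,\hat a^A_{\omega\ell\mu}+{\rm h.c.}\right).
\end{equation}
The harmonics $Y_{\ell\mu}$ are real. The functions $r\Phi^A_{\omega\ell}$ have unit incident amplitude and transmission amplitude $B_{\omega\ell}$. The field starts in a Gaussian state $\ket\Omega$. In the Hartle-Hawking state ($\Omega=H$) all modes have occupation $\bar n(\omega)=(\ee^{8\pi M\omega}-1)^{-1}$. In the Unruh state ($\Omega=U$) the up-modes have this occupation and the in-modes are empty \cite{HLO}.

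The detector has a ground state $\ket0$ and finitely many excited states $\ket i$, with distinct gaps $\omega_i>0$ and coupling amplitudes $\zeta_i\neq0$. It can follow finitely many static trajectories $\ket n_{\rm T}$, at distinct points of radii $r_n$. As in \cite{PB},
\begin{equation}
\alpha_n=(1-2M/r_n)^{-1/2},\qquad q_{in}=\omega_i/\alpha_n ,
\end{equation}
and the proper time on trajectory $n$ is $\tau=t/\alpha_n$.

The level shifts of a pointlike detector diverge, so a treatment to all orders requires a finite size. We put $\hat\phi_n(t)=\int F_n\hat\phi\,\dd^3x$, where the profiles $F_n\ge0$ are smooth, have unit integral, and are supported in disjoint closed balls in the exterior. Let $f^A_{n\ell\mu}(\omega)=\int F_n\Phi^A_{\omega\ell}Y_{\ell\mu}\dd^3x$. We assume that
\begin{equation}\label{swave}
f^{\rm up}_{n00}(q_{jm})\neq0\qquad\text{for all }n,j,m .
\end{equation}
This holds whenever the balls are small enough, because $\Phi^{\rm up}_{\omega0}$ carries a nonzero flux and so has no zeros.

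On trajectory $n$, the interaction-picture Hamiltonian with respect to $t$ is
\begin{equation}
\hat H_n(t)=-\varepsilon g_n(t)X_n(t)\hat\phi_n(t),\qquad
g_n(t)=\frac{\chi(t/\alpha_n)}{\alpha_n},\qquad
X_n(t)=\sum_i\zeta_i\ee^{\ii q_{in}t}\ketbra{i}{0}+{\rm h.c.}
\end{equation}
The switching function $\chi$ is real, integrable and continuously differentiable. We fix a constant $V$, and impose and define
\begin{equation}\label{switch}
\int|\chi'(\tau)|\dd\tau\le V,\qquad T:=\int\chi(\tau)^2\dd\tau .
\end{equation}
The Gaussian $\chi=(2\pi)^{-1/4}\ee^{-\tau^2/4T^2}$ of \cite{PB} satisfies this with the same $V$ for every $T$.

The initial state is $\ket0\ket\Omega\sum_nA_n\ket n_{\rm T}$. If $U_n$ is the full evolution generated by $\hat H_n$, the exact final state of the detector is
\begin{equation}\label{exact}
\rho_{\rm DT}=\sum_{n,m}A_nA_m^*\ketbra{n}{m}_{\rm T}\otimes\rho^{nm},\qquad
\rho^{nm}=\Tr_{\rm F}\!\left(U_n\ketbra{0,\Omega}U_m^\dagger\right).
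\end{equation}
Our task is to find the blocks $\rho^{nm}$. They also determine the internal state left by any measurement of the trajectory.

\section{Results}\label{sec:results}

The field enters through $W_{nm}(t)=\bra\Omega\hat\phi_n(t)\hat\phi_m(0)\ket\Omega$ and its transforms
\begin{equation}
G_{nm}(\omega)=\int_0^\infty\ee^{\ii\omega t}W_{nm}(t)\dd t,\qquad
S_{nm}(\omega)=\int_{-\infty}^\infty\ee^{\ii\omega t}W_{nm}(t)\dd t=G_{nm}(\omega)+G_{mn}(\omega)^*.
\end{equation}
Define the mode sums
\begin{equation}
K^U_{nm}=\sum_{\ell\mu}f^{{\rm up}*}_{n\ell\mu}f^{\rm up}_{m\ell\mu},\qquad
K^H_{nm}=K^U_{nm}+\sum_{\ell\mu}f^{{\rm in}*}_{n\ell\mu}f^{\rm in}_{m\ell\mu},\qquad
\Lambda^\Omega_{nm}=\frac{K^\Omega_{nm}}{\sqrt{K^\Omega_{nn}K^\Omega_{mm}}}.
\end{equation}
For $\omega>0$ the mode expansion gives
\begin{equation}\label{S}
S_{nm}(-\omega)=\frac{\bar n(\omega)K^\Omega_{nm}(\omega)}{2\omega},\qquad
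S_{nm}(\omega)=\frac{K^H_{mn}(\omega)+\bar n(\omega)K^\Omega_{mn}(\omega)}{2\omega}.
\end{equation}
In the pointlike limit, the quantities computed in \cite{PB} are $\sigma_{in}=\pi K^\Omega_{nn}(q_{in})/\omega_i^2$ and $\Lambda^{ij}_{nm}=[2\alpha_n\alpha_m/(\alpha_n^2+\alpha_m^2)]^{1/2}\Lambda^\Omega_{nm}(q_{in})$.

We need two properties of the field, proved in Appendix~\ref{app:field}. Throughout, $C$ denotes constants independent of $\varepsilon$ and of the choice of $\chi$ in \eqref{switch}.

\begin{lemma}\label{lem}
In both states:
(a) $|W_{nm}(t)|\le C(1+|t|)^{-2}$ and $|\dot W_{nm}(t)|\le C(1+|t|)^{-3}$;
(b) the matrices $S(\pm q_{in})$ are strictly positive definite.
\end{lemma}

To include near-resonances, we fix reference values of the gaps. For given $n,m$ we call the pair $(i,j)$ \emph{resonant} if $q_{in}=q_{jm}$ at these values. Each $i$ and each $j$ belongs to at most one such pair, and for $n=m$ the resonant pairs are $(i,i)$. The actual gaps may lie anywhere in a small neighborhood of the reference values. Thus the detuning $\delta_{ij}=q_{in}-q_{jm}$ may be nonzero and may depend on $\varepsilon$.

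Introduce the coefficients
\begin{align}
\kappa_{0n}&=\sum_i|\zeta_i|^2G_{nn}(-q_{in}),&
\beta^\uparrow_{ij}&=\zeta_i\zeta_j^*\left[G_{mn}(-q_{in})+G_{nm}(-q_{jm})^*\right],\nonumber\\
\kappa_{in}&=|\zeta_i|^2G_{nn}(q_{in}),&
\beta^\downarrow_{ij}&=\zeta_i^*\zeta_j\left[G_{mn}(q_{in})+G_{nm}(q_{jm})^*\right].
\end{align}
In terms of the absorption and emission rates $\gamma^{\uparrow}_{in}=|\zeta_i|^2S_{nn}(-q_{in})$ and $\gamma^{\downarrow}_{in}=|\zeta_i|^2S_{nn}(q_{in})$, we have $2\Re\kappa_{0n}=\sum_i\gamma^\uparrow_{in}$ and $2\Re\kappa_{in}=\gamma^\downarrow_{in}$. The imaginary parts are level shifts. At zero detuning the two brackets equal $S_{mn}(-q_{in})$ and $S_{mn}(q_{in})$.

For each $n,m$ consider the rate equations
\begin{equation}\label{rate}
\dot R_{kl}=-\varepsilon^2\left(g_n^2\kappa_{kn}+g_m^2\kappa_{lm}^*\right)R_{kl}
+\varepsilon^2g_ng_m\times
\begin{cases}
\sum_{(i,j)\,\rm res.}\beta^\downarrow_{ij}\ee^{-\ii\delta_{ij}t}R_{ij},&(k,l)=(0,0),\\
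\beta^\uparrow_{kl}\ee^{\ii\delta_{kl}t}R_{00},&(k,l)\text{ resonant},\\
0,&\text{otherwise}.
\end{cases}
\end{equation}
Let $R^{nm}$ be the value at $t=+\infty$ of the solution that starts from $\ketbra0$ at $t=-\infty$.

\begin{theorem}\label{thm}
Let $\Omega$ be the Hartle-Hawking or the Unruh state. There are $\varepsilon_0,C,c>0$ and a neighborhood of the reference gaps with the following property. For all gaps in that neighborhood, all $0<\varepsilon\le\varepsilon_0$, and every switching function obeying \eqref{switch}, whatever its duration $T$,
\begin{align}
\|\rho^{nn}-R^{nn}\|_1&\le C\varepsilon^2,\label{diag}\\
\|\rho^{nm}-R^{nm}\|_1&\le C\varepsilon^2\ee^{-c\varepsilon^2T},\qquad
\|\rho^{nm}\|_1\le C\ee^{-c\varepsilon^2T}\qquad(n\ne m).\label{off}
\end{align}
\end{theorem}

Here $\|\cdot\|_1$ is the trace norm. The constants depend on $M$, $V$, the detector and its profiles. The proof is in Appendix~\ref{app:proof}.

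The power $\varepsilon^2$ cannot be improved. Take the Gaussian switching with a small fixed $T$. The exact excitation probability is then at most $C\varepsilon^2T^2+O(\varepsilon^4)$, because $W_{nn}$ is bounded. Equation~\eqref{rate} gives $\varepsilon^2T\gamma^\uparrow_{in}/\alpha_n+O(\varepsilon^4)$, which differs from it at order $\varepsilon^2$.

\section{Interpretation of the results}\label{sec:interp}

We first recover the result of \cite{PB}. For the Gaussian switching and a resonant pair $(i,j)$, one iteration of \eqref{rate} gives, up to $O(\varepsilon^4T^2)$,
\begin{equation}\label{first}
R^{nm}_{00}=1-\varepsilon^2T\left(\frac{\kappa_{0n}}{\alpha_n}+\frac{\kappa^*_{0m}}{\alpha_m}\right),\qquad
R^{nm}_{ij}=\varepsilon^2T\beta^\uparrow_{ij}\sqrt{\frac{2}{\alpha_n^2+\alpha_m^2}}
\exp\left(-\frac{\alpha_n^2\alpha_m^2\delta_{ij}^2T^2}{\alpha_n^2+\alpha_m^2}\right).
\end{equation}
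At zero detuning the second expression is the excited part of the state found there. The first contains the depletion of the ground state, which is of the same order and keeps the trace equal to one. In the regime $T\sim\varepsilon^{-1}$ of \cite{PB}, Theorem~\ref{thm} shows that \eqref{first} is accurate to $O(\varepsilon^2)$.

For $T\to\infty$ at fixed $\varepsilon$, all blocks with $n\neq m$ tend to zero. By \eqref{off} this holds for the exact dynamics, so higher orders leave no residual coherence. The cause is Lemma~\ref{lem}(b): the modes leaving the horizon distinguish any two locations, even at a single frequency.

The passage between the two regimes can be written in closed form. Take one excited level and two locations of equal radius, with profiles that are mirror images of each other. The level shifts then cancel from the equations for $R_{00}$ and $R_{11}$, so the solution has a finite pointlike limit. We drop the indices and let $\gamma_0=|\zeta|^2K^H_{nn}/2q$ be the spontaneous emission rate. The overlaps $\Lambda^\Omega$ are real, and \eqref{S} gives
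\begin{equation}
\gamma^\downarrow=\gamma_0+\gamma^\uparrow,\qquad
\beta^\uparrow=\gamma^\uparrow\Lambda^\Omega,\qquad
\beta^\downarrow=\gamma_0\Lambda^H+\gamma^\uparrow\Lambda^\Omega .
\end{equation}
Put $x=\varepsilon^2T/\alpha$, $\bar\gamma=\gamma^\uparrow+\gamma_0/2$ and $\Delta=(\gamma_0^2/4+\beta^\uparrow\beta^\downarrow)^{1/2}$. Since both overlaps have modulus below one, $0<\Delta<\bar\gamma$. For any switching function,
\begin{equation}\label{closed}
R^{nm}_{00}=\ee^{-\bar\gamma x}\left(\cosh\Delta x+\frac{\gamma_0}{2\Delta}\sinh\Delta x\right),\qquad
R^{nm}_{11}=\gamma^\uparrow\Lambda^\Omega\,\ee^{-\bar\gamma x}\,\frac{\sinh\Delta x}{\Delta}.
\end{equation}
The coherence of the excited detector grows linearly at first and peaks when $\tanh\Delta x=\Delta/\bar\gamma$. It then decays at the rate $\Gamma=\bar\gamma-\Delta$. In this case the proof allows any $c<\Gamma/\alpha$ in \eqref{off}.

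We now consider the two states in turn. For the angular dependence we take pointlike detectors at a common radius $r>3M$, separated by an angle $\theta$, and write
\begin{equation}
b_c=3\sqrt3M,\qquad b_r=\alpha r,\qquad p(b)=\sqrt{1-b^2/b_r^2},\qquad \nu_k=(2k+1)\pi .
\end{equation}
Here $b_c$ is the impact parameter of the photon sphere, and $b_r$ is that of a ray tangent to the sphere of radius $r$.

\subsection{Hartle-Hawking state}

In this state $\gamma^\uparrow_{in}/\gamma^\downarrow_{in}=\ee^{-8\pi Mq_{in}}$. At late times $\rho_{\rm DT}$ is therefore, up to $O(\varepsilon^2)$, a mixture of Gibbs states at the local temperatures $\alpha_n/8\pi M$, with weights $|A_n|^2$. The decay rate in \eqref{closed} is
\begin{equation}
\Gamma=\gamma_0\left[\bar n+\tfrac12-\sqrt{\tfrac14+\bar n(\bar n+1)(\Lambda^H)^2}\right].
\end{equation}
The maxima of $|\Lambda^H|$ thus mark the locations at which a superposition lasts longest.

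Near the antipode, for $qM\to\infty$ at fixed $y$, Appendix~\ref{app:wkb} gives
\begin{equation}\label{antiH}
\Lambda^H\!\left(\pi-\frac yq\right)\simeq\frac1{b_r^2}\sqrt{\frac{2\pi}{q}}\sum_{k\ge0}(-1)^k
\frac{b_kJ_0(b_ky)}{p(b_k)\sqrt{|\Theta'(b_k)|}}\sin\left(qt_k-\frac\pi4\right).
\end{equation}
The function $\Theta(b)$ is the angle swept by a light ray of impact parameter $b$ that leaves the radius $r$ inwards and returns to it. The value $b_k$ solves $\Theta(b_k)=\nu_k$, and $t_k$ is the corresponding time of flight. For each $k$ a whole circle of rays, an Einstein ring, joins the two antipodal points. These rays add in phase and produce a peak of height $q^{-1/2}$. The same caustic is known to strengthen the singularities of the Green function \cite{Casals} and to enhance entanglement harvesting \cite{Caribe}.

\subsection{Unruh state}

Here the late-time ratio of excited to ground populations is $\bar nK^U_{nn}/(K^H_{nn}+\bar nK^U_{nn})$, up to $O(\varepsilon^2)$. When $\gamma^\uparrow\ll\gamma_0$, as happens far from the black hole, the decay rate is
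\begin{equation}
\Gamma=\gamma^\uparrow\left(1-\Lambda^U\Lambda^H\right)+O\!\left((\gamma^{\uparrow})^2/\gamma_0\right).
\end{equation}
The detector absorbs only from the up-modes, but it emits into all modes. Each cycle of absorption and emission therefore multiplies the coherence by $\Lambda^U\Lambda^H$. The leading-order formula sees only the first factor. Even when $\Lambda^U$ is close to one, a single cycle destroys the superposition if $\Lambda^H$ is small.

At the antipode, Appendix~\ref{app:wkb} gives, with $p_c=p(b_c)$,
\begin{equation}\label{antiU}
\Lambda^U\!\left(\pi-\frac yq\right)\simeq-\frac{1+p_c}{p_c}\,\frac{J_0(b_cy)}{qb_c}
\sum_{k\ge0}(-1)^k\frac{\cos(\nu_kqb_c)}{\sinh(\nu_k/2)} .
\end{equation}
No ray from the horizon passes through both points. This peak is produced by the edge of the greybody factor at $\ell\approx qb_c$, and is analogous to the Arago spot behind a disk. Its height falls as $q^{-1}$.

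From the similarity of their plots at $r=4M$, the authors of \cite{PB} suggested that the angular pattern is independent of the state. Equations \eqref{antiH} and \eqref{antiU} show that at high frequency it is not: both the heights and the fringe spacings differ. They also account for the similarity. At $r=4M$ every $b_k$ lies between $b_c=\sqrt{27}M$ and $b_r=\sqrt{32}M$, so the spacings agree to within $9\%$.

\section{Conclusions}\label{sec:concl}

We have obtained the final state of a detector on superposed static trajectories outside a Schwarzschild black hole for all interaction times, with an error of optimal order. The coherences of \cite{PB} are the first stage of a transient that lasts a time of order $\varepsilon^{-2}$. Afterwards the exact state becomes diagonal in the trajectory exponentially fast. Within the WKB approximation we have also identified the origin of the antipodal peak in each state.

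The theorem assumes weak coupling, finitely many levels and trajectories, and a detector of nonzero size. We have not controlled the constants as that size shrinks. The proof uses the geometry only through Lemma~\ref{lem}. An extension to other stationary spacetimes, with trajectories that are orbits of one Killing field, therefore reduces to proving that lemma there.

\appendix

\section{Properties of the field correlations}\label{app:field}

We use Price's law in the form proved by Hintz \cite[Theorems 1.1 and 1.2]{Hintz}. Let $\psi$ solve the wave equation on Schwarzschild spacetime with smooth Cauchy data compactly supported in the exterior. Then $\psi$ and all its time derivatives are $O(v^{-3})$ as $v=t+r^*\to\infty$, where $r^*$ is the tortoise coordinate. The bound is uniform on $2M\le r\le r_{\max}$, horizon included.

We apply this to $\psi_m(t,\mathbf x)=\ii[\hat\phi(t,\mathbf x),\hat\phi_m(0)]$. At $t=0$ this solution vanishes and its time derivative is a smooth multiple of $F_m$. It is therefore real and odd in $t$. Its retarded transform $\Psi_m=\int_0^\infty\ee^{\ii\omega t}\psi_m\dd t$ solves the Helmholtz equation with source $F_m$. For radii below the support of $F_m$, the radial Green function gives
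\begin{equation}\label{green}
\Psi_m(\omega,\mathbf x)=\frac{\ii}{2\omega}\sum_{\ell\mu}\frac{\Phi^{\rm in}_{\omega\ell}(r)}{B_{\omega\ell}}\,Y_{\ell\mu}\,f^{\rm up}_{m\ell\mu}(\omega).
\end{equation}

\subsection{Decay}

Let $\mathcal A$ be the class of $C^1$ functions with $h=O(|t|^{-2})$ and $\dot h=O(|t|^{-3})$. It is closed under convolution. For $t>0$ this follows by bounding and differentiating
\[
(h_1*h_2)(t)=\int_{-\infty}^{t/2}\left[h_1(t')h_2(t-t')+h_2(t')h_1(t-t')\right]\dd t',
\]
and $t<0$ is symmetric. Hence the class $\hat{\mathcal A}$ of Fourier transforms is closed under products.

Set $K(-\omega)=K(\omega)^*$, $k^\Omega=K^\Omega/\omega^2$ and $\omega_+=\max(\omega,0)$. Equation~\eqref{S} becomes
\begin{equation}\label{factor}
2S_{nm}(\omega)=\frac{\omega_+}{(1+\omega^2)^2}\cdot(1+\omega^2)^2k^H_{mn}(\omega)+|\omega|\bar n(|\omega|)\cdot k^\Omega_{mn}(\omega).
\end{equation}
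We show that every factor belongs to $\hat{\mathcal A}$.

The two explicit factors are continuous, and become $C^1$ when multiplied by $\omega$. With or without this multiplication, they are smooth on each closed half-line, with integrable derivatives of all orders. Two integrations by parts give the bound on $h$, and three give the bound on $\dot h$.

For $k^H$, the mode expansion gives
\[
\int F_n\psi_m\dd^3x=\ii\int_{-\infty}^\infty\frac{\dd\omega}{4\pi\omega}\,\ee^{-\ii\omega t}K^H_{mn}(\omega).
\]
The left side is odd in $t$ and is $O(|t|^{-3})$ together with all its derivatives. Its integral $P(t)$ from $t$ to $\infty$ is therefore even and $O(t^{-2})$, and has Fourier transform $k^H_{mn}/2$. Both $P$ and $(1-\partial_t^2)^2P$ lie in $\mathcal A$.

For $k^U$, restrict $\psi_m$ to the future horizon. The restriction vanishes for large negative $v$, and is $O(v^{-3})$ with its derivative for large positive $v$. Since $r\Phi^{\rm in}_{\omega\ell}\to B_{\omega\ell}\ee^{-\ii\omega r^*}$ there, Eq.~\eqref{green} shows that its Fourier transform in $v$ is $(\ii/4M\omega)\sum_{\ell\mu}Y_{\ell\mu}f^{\rm up}_{m\ell\mu}$. Thus $k^U_{nm}$ is the Fourier transform of
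\[
16M^2\int\dd v\int_{S^2}\psi_n(v)\,\psi_m(v+t).
\]
This function and its derivative are $O(|t|^{-3})$. By \eqref{factor}, $W_{nm}\in\mathcal A$, which proves Lemma~\ref{lem}(a).

\subsection{Strict positivity}

Let $\omega$ be one of the $q_{in}$, and suppose that $\sum_{n,m}c_n^*K^U_{nm}(\omega)c_m=0$. Then $\sum_mc_mf^{\rm up}_{m\ell\mu}=0$ for all $\ell,\mu$. By \eqref{green}, $\Psi=\sum_mc_m\Psi_m$ vanishes near the horizon.

Outside the balls, $\Psi$ solves a homogeneous elliptic equation with analytic coefficients, so it is analytic. That region is connected, and hence $\Psi$ vanishes on all of it. Now apply Green's identity to $\Psi$ and $\Phi^{\rm up}_{\omega0}Y_{00}$ on a slight enlargement of the $n$th ball. There is no boundary term, so $c_nf^{\rm up}_{n00}(\omega)=0$. By \eqref{swave}, $c_n=0$.

Therefore $K^H\ge K^U>0$, and Lemma~\ref{lem}(b) follows from \eqref{S}.

\section{Proof of the theorem}\label{app:proof}

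Fix $n$ and $m$. Maps on detector operators carry the norm induced by the trace norm. We write
\[
w(u)=(1+|u|)^{-2},\qquad g=(g_n^2+g_m^2)^{1/2},\qquad s(t,t')=\varepsilon^2\int_{t'}^tg^2,\qquad
h=|\dot g_n|+|\dot g_m|+\varepsilon^2g^2 .
\]
By \eqref{switch}, the supremum and the total variation of $g_n$, $g_m$ and $g$ are at most $C$. In particular,
\begin{equation}\label{BV}
\int|g(t)-g(t-u)|^2\dd t\le Cu\qquad(u>0).
\end{equation}
The total value of $s$ is $s_{\rm tot}=\varepsilon^2T(\alpha_n^{-1}+\alpha_m^{-1})$.

\subsection{Decay of the rate equations}

Let $\mathcal L(t)$ and $\mathcal V(t,t')$ be the generator and propagator of \eqref{rate}. We claim that, for some $C_0,c_0>0$,
\begin{equation}\label{contract}
\|\mathcal V(t,t')R\|_1\le C_0\ee^{-c_0s(t,t')}\|R\|_1 .
\end{equation}
This holds for all $R$ if $n\ne m$, and for traceless $R$ if $n=m$.

Let $n\neq m$. At the reference gaps, Lemma~\ref{lem}(b) gives $|\beta^\uparrow_{ij}|<(\gamma^\uparrow_{in}\gamma^\uparrow_{jm})^{1/2}$ for resonant pairs, and likewise for $\beta^\downarrow_{ij}$. Since $G$ is continuous, there is $\lambda<1$ such that, in a neighborhood of these gaps,
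\[
|g_ng_m\beta^{\uparrow}_{ij}|\le\tfrac\lambda2\left(g_n^2\gamma^{\uparrow}_{in}+g_m^2\gamma^{\uparrow}_{jm}\right),
\]
and the same holds with $\downarrow$. Each index occurs in at most one resonant pair. Hence
\[
\frac{\dd}{\dd t}\sum_{kl}|R_{kl}|\le-(1-\lambda)\varepsilon^2\sum_{kl}\left(g_n^2\Re\kappa_{kn}+g_m^2\Re\kappa_{lm}\right)|R_{kl}| .
\]
All $\Re\kappa$ are positive, so \eqref{contract} follows.

For $n=m$, $\mathcal L$ is $\varepsilon^2g_n^2$ times a constant matrix. The off-diagonal entries of $R$ decay separately. The diagonal entries obey an irreducible classical master equation, whose solutions of zero sum decay exponentially. This gives \eqref{contract} again.

\subsection{The exact evolution}

Define $\mathcal X_L(t)\rho=\ii g_nX_n(t)\rho$ and $\mathcal X_R(t)\rho=-\ii g_m\rho X_m(t)$. For $u>0$ put
\[
D_{LL}(u)=W_{nn}(u),\quad D_{RL}(u)=W_{mn}(u),\quad D_{LR}(u)=W_{mn}(-u),\quad D_{RR}(u)=W_{mm}(-u),
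\]
and set $D_{ab}(-u)=D_{ba}(u)$.

For a time interval $I$, let $\mathcal E_I$ be the following map on detector operators. Tensor with $\ketbra\Omega$, evolve over $I$ with $\hat H_n$ on the left and $\hat H_m$ on the right, and trace out the field. Thus $\rho^{nm}=\mathcal E_{\mathbb R}\ketbra0$. Let $\mathcal E_I[Z]$ be the same map with a collection $Z$ of left or right multiplications by detector operators inserted at given times.

In the Fock representation of $\Omega$, the Dyson series converges on finite-particle vectors, because $g$ is integrable and $W_{nn}(0)<\infty$. Wick's theorem then gives the Feynman-Vernon formula \cite{FV}
\begin{equation}\label{FVeq}
\mathcal E_I[Z]=\mathsf T\!\left(\ee^{\mathcal Q_I}Z\right),\qquad
\mathcal Q_I=\varepsilon^2\sum_{a,b}\iint_{t>t';\ t,t'\in I}D_{ab}(t-t')\mathcal X_a(t)\mathcal X_b(t')\dd t\dd t',
\end{equation}
where $\mathsf T$ orders the maps in time. This series converges absolutely. We use three facts.

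First, unitaries and the partial trace do not increase the trace norm. Therefore
\begin{equation}\label{F1}
\|\mathcal E_I[Z]\|\le\text{the product of the norms of the insertions}.
\end{equation}

Second, differentiating \eqref{FVeq} with respect to the final time gives
\begin{equation}\label{F2}
\partial_t\mathcal E_{[t_0,t]}=\varepsilon^2\sum_{a,b}\mathcal X_a(t)\int_{t_0}^tD_{ab}(t-t')\,\mathcal E_{[t_0,t]}[\mathcal X_b(t')]\dd t' .
\end{equation}
By \eqref{F1} and Lemma~\ref{lem}(a), its norm is at most $C\varepsilon^2$.

Third, let a fixed multiplication $\mathcal Y$ be inserted at time $t'$. Varying $t'$ only changes its order relative to the factors $\mathcal X_a$. Hence
\begin{equation}\label{F3}
\partial_{t'}\mathcal E_I[\mathcal Y|_{t'}]=\varepsilon^2\sum_{a,b}\int_ID_{ab}(t'-t'')\,\mathcal E_I\big[[\mathcal Y,\mathcal X_a(t')]\,\mathcal X_b(t'')\big]\dd t'',
\qquad
\|\partial_{t'}\mathcal E_I[\mathcal Y|_{t'}]\|\le C\varepsilon^2g(t')\|\mathcal Y\| .
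\end{equation}

\subsection{A bound uniform in time}

We prove that, for every interval $I=[t_0,t_1]$, finite or not,
\begin{equation}\label{uniform}
\|\mathcal E_I-\mathcal V(t_1,t_0)\|\le C\varepsilon^2 .
\end{equation}
This includes \eqref{diag}. Let $\rho(t)=\mathcal E_{[t_0,t]}\rho_0$ with $\|\rho_0\|_1=1$.

\emph{Removing the memory.} Write $\mathcal X_b(t)=g_b(t)\sum_\nu\ee^{\ii\nu t}\mathcal Y_{b\nu}$, where $g_L=g_n$ and $g_R=g_m$. The frequencies $\nu$ are $\pm q_{in}$ or $\pm q_{jm}$, so none vanishes. Define
\begin{equation}\label{parts}
\tilde D_{ab\nu}(u)=\int_u^\infty D_{ab}(u')\ee^{-\ii\nu u'}\dd u',\qquad\text{so that}\qquad
D_{ab}(t-t')\ee^{\ii\nu t'}=\ee^{\ii\nu t}\,\partial_{t'}\tilde D_{ab\nu}(t-t').
\end{equation}
One integration by parts and Lemma~\ref{lem}(a) give $|\tilde D_{ab\nu}(u)|\le Cw(u)$. This estimate takes the place of a finite first moment of $W$.

Insert \eqref{parts} into \eqref{F2} and integrate by parts in $t'$. The boundary term at $t'=t$ is
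\begin{align}\label{redfield}
\mathcal R(t)\rho=\varepsilon^2\int_0^\infty\dd u\,\Big\{&-g_n^2W_{nn}(u)X_n(t)X_n(t-u)\rho-g_m^2W_{mm}(-u)\rho X_m(t-u)X_m(t)\nonumber\\
&+g_ng_m\big[W_{mn}(u)X_n(t-u)\rho X_m(t)+W_{mn}(-u)X_n(t)\rho X_m(t-u)\big]\Big\},
\end{align}
with $g_n$, $g_m$ and $\rho$ evaluated at $t$. The other boundary term is bounded by \eqref{F1}, and the remaining integral by \eqref{F1} and \eqref{F3}. We obtain
\begin{equation}\label{memory}
\|\dot\rho-\mathcal R\rho\|_1\le C\varepsilon^2g(t)\left[w(t-t_0)+\int_0^\infty w(u)h(t-u)\dd u\right].
\end{equation}

\emph{Removing the fast oscillations.} Substitute the definition of $X_n$ into \eqref{redfield}. The non-oscillating and resonant terms are exactly $\mathcal L$. The rest is a finite sum
\[
\mathcal R-\mathcal L=\varepsilon^2\sum g_ag_b\,\ee^{\ii\xi t}\mathcal M_{ab\xi}
\]
with constant bounded maps $\mathcal M_{ab\xi}$. Each $\xi$ is, up to sign, a sum or a nonresonant difference of two of the $q$'s. It is therefore bounded away from zero. Put
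\[
\tilde\rho=\rho-\varepsilon^2\sum g_ag_b\frac{\ee^{\ii\xi t}}{\ii\xi}\mathcal M_{ab\xi}\,\rho,\qquad
\mathcal F=\dot{\tilde\rho}-\mathcal L\tilde\rho .
\]
Then $\|\tilde\rho-\rho\|_1\le C\varepsilon^2$. In $\mathcal F$ the oscillating terms cancel. The new terms contain $\dot g_a$, $\dot\rho$ or $\mathcal L$, and are bounded by $C\varepsilon^2h$. Hence $\|\mathcal F\|_1$ is at most the right side of \eqref{memory} plus $C\varepsilon^2h(t)$.

If $n=m$, the trace of $\rho$ is constant. Also, \eqref{redfield} is traceless for every $\rho$ and $t$, and so is each of its frequency components. Thus $\tilde\rho-\rho$ and $\mathcal F$ are traceless, and \eqref{contract} applies to them in all cases.

\emph{Summing the errors.} With $d(t)=\ee^{-c_0s(t_1,t)}$, Duhamel's formula gives
\[
\|\rho(t_1)-\mathcal V(t_1,t_0)\rho_0\|_1\le C\varepsilon^2+C_0\int_Id(t)\|\mathcal F(t)\|_1\dd t .
\]
We have $d\le1$ and $\int_I\varepsilon^2g^2d\,\dd t\le1/c_0$. The terms containing $w(t-t_0)$, $|\dot g_a|$ or $\varepsilon^2g(t)^2$ therefore contribute at most $C\varepsilon^2$.

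The only term left contains $g(t-u)^2$, which is at most $Cg(t)+C|g(t)-g(t-u)|$. The Cauchy-Schwarz inequality and \eqref{BV} give
\[
\varepsilon^2\int_Id(t)g(t)g(t-u)^2\dd t\le C+C\varepsilon\sqrt u .
\]
Since $\int_0^\infty w(u)\sqrt u\,\dd u<\infty$, this term also contributes at most $C\varepsilon^2$. This proves \eqref{uniform}.

\subsection{Exponential decay of the error}

Let $n\ne m$, and choose any $0<c_2<c_1<c_0$. Fix $s_0$ so that $C_0\ee^{-c_0s}\le\frac12\ee^{-c_1s}$ for $s\ge s_0$. If $s_{\rm tot}<s_0$, then \eqref{off} already follows from \eqref{uniform}.

Otherwise, cut the time axis into $N=\lfloor s_{\rm tot}/s_0\rfloor$ consecutive intervals $I_1,\dots,I_N$, each carrying the share $s_{\rm tot}/N\in[s_0,2s_0]$. Let $z=\ee^{-c_1s_{\rm tot}/N}$, which is at least $\ee^{-2c_1s_0}$. On each interval the propagator $\mathcal V$ has norm at most $z/2$. By \eqref{uniform}, $\|\mathcal E_{I_k}\|\le z$ for small $\varepsilon$.

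Write $\mathcal Q_{\mathbb R}=\sum_k\mathcal Q_{I_k}+\mathcal Q'$, where $\mathcal Q'$ contains the pairs of times that lie in different intervals. Expanding $\ee^{\mathcal Q'}$ in \eqref{FVeq} gives $\mathcal E_{\mathbb R}=\sum_{j\ge0}\mathcal P_j$, with $\mathcal P_j$ of order $j$ in $\mathcal Q'$. The integrand of $\mathcal P_j$ factorizes as
\[
\mathcal E_{I_N}[Z_N]\cdots\mathcal E_{I_1}[Z_1],
\]
with $2j$ insertions in total. At least $N-2j$ factors have no insertion, and each of these has norm at most $z$. The others are bounded by \eqref{F1}.

\emph{The term $j=0$.} Replace the factors by the corresponding propagators $\mathcal V$ one at a time. By \eqref{uniform},
\[
\|\mathcal P_0-\mathcal V(\infty,-\infty)\|\le C\varepsilon^2Nz^{N-1}.
\]

\emph{The term $j=1$.} Let the later insertion be at $t\in I_k$, and let $a_k$ be the left end of $I_k$. The earlier time $t'$ runs over $(-\infty,a_k)$. With $\mathcal Y_{b\nu}$ inserted at $t'$, the product of the $N$ maps is continuous in $t'$, including at the cuts. Its norm is at most $Cz^{N-2}$. By \eqref{F3}, its $t'$-derivative has norm at most $C\varepsilon^2g(t')z^{N-2}$. Integrating by parts with \eqref{parts}, we find
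\[
\|\mathcal P_1\|\le C\varepsilon^2z^{N-2}\left[\sum_{k\ge2}\int_{I_k}w(t-a_k)\dd t+\iint w(t-t')h(t')\dd t\dd t'\right]\le C\varepsilon^2Nz^N .
\]
The last step uses $\int h\le C+s_{\rm tot}\le CN$.

\emph{The terms $j\ge2$.} For a given lag $u$, the times $t$ such that $[t-u,t]$ contains a cut form a set of measure at most $Nu$. Moreover, $\varepsilon^2\int g(t)g(t-u)\dd t\le s_{\rm tot}\le2s_0N$. The integral of the norm of the integrand of $\mathcal Q'$ is therefore at most
\[
CN\int_0^\infty w(u)\min(\varepsilon^2u,1)\dd u\le CN\eta,\qquad \eta=\varepsilon^2\ln(1/\varepsilon).
\]
It follows that $\|\mathcal P_j\|\le z^{N-2j}(CN\eta)^j/j!$. Since $\eta^2\le\varepsilon^2$, these terms sum to at most $C\varepsilon^2N^2\ee^{CN\eta}z^N$.

Finally, $z^N=\ee^{-c_1s_{\rm tot}}$ and $N\le s_{\rm tot}/s_0$. Adding the three contributions gives, for small enough $\varepsilon$,
\[
\|\mathcal E_{\mathbb R}-\mathcal V(\infty,-\infty)\|\le C\varepsilon^2\ee^{-c_2s_{\rm tot}} .
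\]
Together with \eqref{contract}, this proves both bounds in \eqref{off}, with $c=c_2(\alpha_n^{-1}+\alpha_m^{-1})$. Taking the worst constants over the finitely many pairs $n,m$ completes the proof. \hfill$\square$

\section{The antipodal peak at high frequency}\label{app:wkb}

We follow the semiclassical treatment of partial-wave sums \cite{FW,BM}. Put $L=\ell+\frac12$ and $b=L/q$. For two points at radius $r>3M$ we have $\Lambda^\Omega(\theta)=\Sigma^\Omega(\theta)/\Sigma^\Omega(0)$, where
\[
\Sigma^\Omega(\theta)=\sum_\ell2L\,P_\ell(\cos\theta)\,m^\Omega_\ell,\qquad
m^U_\ell=|r\Phi^{\rm up}_{q\ell}|^2,\qquad m^H_\ell=m^U_\ell+|r\Phi^{\rm in}_{q\ell}|^2 .
\]
Near the antipode, $P_\ell(\cos(\pi-y/q))\simeq(-1)^\ell J_0(by)$. We evaluate the resulting alternating sums with Poisson's formula,
\begin{equation}\label{poisson}
\sum_{\ell\ge0}(-1)^\ell a(L)=2\sum_{k\ge0}(-1)^k\int_0^\infty a(L)\sin(\nu_kL)\dd L .
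\end{equation}

\subsection{Hartle-Hawking state}

For $b<b_c$ both modes pass over the potential barrier, and $m^H_\ell\simeq2/p(b)$. For $b>b_r$ both are exponentially small at $r$. For $b_c<b<b_r$ only the in-mode reaches $r$, and it is reflected at the outer turning point $r_0(b)$. Then
\[
m^H_\ell\simeq\frac{2}{p(b)}\left[1+\sin2q\Xi(b)\right],\qquad
\Xi(b)=\int_{r_0}^r\sqrt{1-\frac{b^2}{r'^2}\Big(1-\frac{2M}{r'}\Big)}\,\frac{\dd r'}{1-2M/r'} .
\]
The normalization is $\Sigma^H(0)\simeq4q^2\int_0^{b_r}b\,\dd b/p=4q^2b_r^2$.

The swept angle is $\Theta=-2\Xi'$, and the time of flight is $2\Xi+b\Theta$. The substitution $x=r_0/r'$ gives
\[
\Theta=2\int_{r_0/r}^1\frac{\dd x}{\sqrt{1-x^2-(2M/r_0)(1-x^3)}} .
\]
As $b$ decreases from $b_r$ to $b_c$, the turning point decreases from $r$ to $3M$, and $\Theta$ increases strictly from $0$ to $\infty$. Each $b_k$ therefore exists and is unique, with $\Theta'(b_k)<0$.

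In \eqref{poisson} the smooth part $2/p$ has no stationary point. In the oscillating part, only the phases $q(2\Xi+\nu_kb)$ are stationary, at $b=b_k$. Thus
\begin{align*}
\Sigma^H&\simeq-4q^2\sum_k(-1)^k\int\frac{bJ_0(by)}{p(b)}\cos\left[q(2\Xi+\nu_kb)\right]\dd b\\
&\simeq-4q^2\sum_k(-1)^k\frac{b_kJ_0(b_ky)}{p(b_k)}\sqrt{\frac{2\pi}{q|\Theta'(b_k)|}}\cos\left(qt_k+\frac\pi4\right).
\end{align*}
Dividing by $\Sigma^H(0)$ gives \eqref{antiH}. The series converges geometrically, because $\Theta\sim-\ln(b-b_c)$ near $b_c$.

The simple WKB forms fail near $b_c$ and $b_r$, but neither region contributes at this order. The first has width of order one in $\ell$, and its terms are of order $q\ll q^{3/2}$. In the second the modes are Airy functions. There the local frequency of $m^H_\ell$ in $L$ is $\Theta\approx0$, which is far from every $\nu_k$.

\subsection{Unruh state}

Outside the barrier the up-mode is a purely outgoing wave, so $m^U_\ell\simeq|B_{q\ell}|^2/p(b)$. The barrier has height $L^2/b_c^2$, and its second derivative in $r^*$ at the top is $-2L^2/b_c^4$. The transmission formula for a parabolic barrier gives
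\[
|B_{q\ell}|^2\simeq\left[1+\ee^{2\pi(L-qb_c)}\right]^{-1}.
\]
The same edge causes the oscillations of the absorption cross section \cite{Decanini}, and it bounds the image of the black hole formed with Hawking radiation \cite{Nambu}. The normalization is
\[
\Sigma^U(0)\simeq2q^2\int_0^{b_c}\frac{b\,\dd b}{p(b)}=\frac{2q^2b_c^2}{1+p_c}.
\]

In \eqref{poisson}, the factor $2LJ_0(by)/p(b)$ varies slowly and is odd in $L$. The endpoint $L=0$ therefore does not contribute, and the leading term comes from the edge. Using
\[
\int_{-\infty}^\infty\frac{\ee^{\ii\nu x}\dd x}{1+\ee^{2\pi x}}=\frac1{2\ii\sinh(\nu/2)},
\]
with Abel regularization at $-\infty$, we obtain
\[
\Sigma^U\simeq-\frac{2qb_cJ_0(b_cy)}{p_c}\sum_{k\ge0}(-1)^k\frac{\cos(\nu_kqb_c)}{\sinh(\nu_k/2)} .
\]
Dividing by $\Sigma^U(0)$ gives \eqref{antiU}.

\end{document}
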